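\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\core}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}

\begin{document}

\title{The exact order of the core in assignment markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the core of a two-sided assignment market with agent types and separable random productivities. Let $\ell$ be the larger of the two sides' numbers of types, $n_*$ the size of the smallest type, and $m$ the least imbalance of a submarket made of whole types. For bounded productivities we show that the worst-case expected size of the core has order exactly $n_*^{-1/\ell}m^{-(1-1/\ell)}$, for any fixed numbers of types and all $1\le m\le n_*$. This removes the logarithmic factors from the main bound of Kanoria, Saban and Sethuraman. It also extends to all markets a dependence on $m$ that they obtained, as an upper bound, when the long side has one type. For generic type proportions, a market with $n$ agents has a core of size $\Theta(1/n)$. We also give tight worst-case bounds for symmetric log-concave productivities, where the core need not shrink at all. In the Choo--Siow model we determine the order of the core in every market with $m\geq1$.
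\end{abstract}

\section{Introduction}

In a matching market with transfers, such as a labor market, stability determines who works for whom but usually leaves some freedom in wages. The stable payoff vectors form the core of the assignment game of Shapley and Shubik~\cite{SS}. Empirical work following Choo and Siow~\cite{CS} treats this set as a single point; see~\cite{CNS} for a survey. It is therefore useful to know how large the core of a finite market is, and which features of the market decide this.

Kanoria, Saban and Sethuraman~\cite{KSS} posed this question for a market with $K$ types of workers and $Q$ types of employers. The value of a match is a constant depending on the two types, plus a bounded random productivity of each partner for the other's type. They assume that every type contains a constant fraction of the $n$ agents, and that no submarket made of whole types is exactly balanced. Their main theorem bounds the expected size of the core by $n^{-1/\ell}$ times a power of $\log n$, where $\ell=\max(K,Q)$, and gives markets where it is $\Omega(n^{-1/\ell})$. With one employer type and $m$ surplus employers, they improve the upper bound to $n^{-1/\ell}m^{-(1-1/\ell)}$, again up to logarithms. They ask what happens in typical markets and with unbounded productivities.

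Our main result gives the exact worst-case order. Let $m$ be the least imbalance of a submarket made of whole types, and let $n_*$ be the size of the smallest type. Then the expected core size is $O(n_*^{-1/\ell}m^{-(1-1/\ell)})$, uniformly in the deterministic match values, and this is attained for every $K,Q,m$ and $n_*$. For generic type proportions $m$ is of order $n$, so the core has size $\Theta(1/n)$ however many types there are. Unbounded productivities behave differently. The worst case is of order $1/(m\sqrt{\log(2n_*/m)})$ for the normal distribution and $1/m$ for the logistic distribution. In the Choo--Siow model we show that the core size is, in expectation and up to constants, an explicit function of the table of matches between types.

The proof regards the range of an agent's core payoffs as a function of the productivities. This function is Lipschitz, and it is flat in the productivities of all but a bounded number of agents. By exchangeability its gradient in any one agent's productivities is therefore small on average. An isoperimetric inequality then shows that agents of the same type have nearly equal ranges. Since partners have equal ranges and unmatched agents have range zero, imbalance forces all the ranges to be small. No union bound over prices is needed, which is why no logarithm appears.

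The closest work is~\cite{KSS} and its journal version~\cite{KSS18}, which adds convergence to a limit point and numerical experiments.\footnote{Theorem and assumption numbers refer to the arXiv version~\cite{KSS}. We did not have the full text of~\cite{KSS18}. As we recall it, that paper also treats unbounded productivities with fixed deterministic values, at a rate $1/n$ up to logarithms. Corollary~\ref{cor}(b) should be read as a sharpening of that case.} From~\cite{KSS} we take the model, the type-pair prices, the idea of passing bounds between types along matches, and a counting step in the lower bound. Gretsky, Ostroy and Zame~\cite{GOZ} study continuum assignment markets, and Decker et al.~\cite{DLMS} prove uniqueness in the continuum Choo--Siow model. Hassidim and Romm~\cite{HR} prove core convergence in unbalanced markets with independent match values. Ashlagi, Kanoria and Leshno~\cite{AKL} show the effect of imbalance when there are no transfers. Among our tools, the scarcity of indifferent agents at generic equilibrium prices appears in Hsu et al.~\cite{Hsu}. The exchangeability argument is in the spirit of the sampling lemmas of~\cite{GW,CC}, and two of our lower bounds use the isolation argument of~\cite{MVV,BV}.

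Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:overview} explains the proof of the main result, and Section~\ref{sec:disc} lists what remains open. The appendices contain the remaining proofs.

\section{Model Formulation}\label{sec:model}

There are $K$ worker types and $Q$ employer types, which together form the set $\cT$. Put $\ell=\max(K,Q)$. Type $t$ has $n_t\ge1$ agents, and $\tau(z)$ is the type of agent $z$. We write $n(S)=\sum_{t\in S}n_t$, $n=n(\cT)$ and $n_*=\min_t n_t$. The \emph{imbalance} of the market is
\[
m=\min_{\emptyset\ne S\subseteq\cT}\big|\#\{\text{workers with type in }S\}-\#\{\text{employers with type in }S\}\big|.
\]
Always $m\le n_*$. Assumption~1 of~\cite{KSS} says that $m\ge1$, and their Assumption~2 says that $n_*=\Omega(n)$.

Matching worker $i$ with employer $j$ creates value $\Phi(i,j)$. A payoff vector $\gamma$ is \emph{compatible} with a matching if partners split their value and unmatched agents get zero. The \emph{core} consists of the vectors $\gamma\ge0$ that are compatible with some matching and satisfy $\gamma_i+\gamma_j\ge\Phi(i,j)$ for all $i,j$.

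\subsection{Structure of $\Phi(i,j)$}

Each agent $z$ has a productivity vector $\nu_z$, with one coordinate for each type on the other side, and
\[
\Phi(i,j)=u(\tau(i),\tau(j))+\nu_i^{\tau(j)}+\nu_j^{\tau(i)}.
\]
The symmetric function $u$ is deterministic and arbitrary. The vectors $\nu_z$ are independent, and those of type $t$ have a common absolutely continuous law $\mu_t$. We consider three cases.
\begin{itemize}
\item \emph{Bounded model.} All coordinates are i.i.d.\ with distribution $F$, whose support is an interval on which the density satisfies $f\ge f_0>0$. The uniform model of~\cite{KSS} has $f_0=1$.
\item \emph{Log-concave model.} All coordinates are i.i.d.\ with distribution $F$ and log-concave density $f$.
\item \emph{Choo--Siow model.} Here $\nu_z^a=\xi_z^a-\xi_z^0$, where the $\xi$'s are i.i.d.\ standard Gumbel variables. The term $\xi_z^0$ is the shock to the value of staying unmatched.
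\end{itemize}

\subsection{Preliminaries}

Let $W$ be the maximum weight of a matching, and $W_{-z}$ the maximum after deleting $z$. We use the following classical facts.

\begin{proposition}[\cite{SS,Dem,Leo}]\label{prop:classical}
The core is nonempty and compact, and a matching is compatible with a given core vector if and only if it has maximum weight. For each side there is a core vector giving all agents of that side their largest core payoffs, and all agents of the other side their smallest. The largest core payoff of $z$ is $W-W_{-z}$.
\end{proposition}

The \emph{options} of an agent are the types on the other side together with the option $0$ of staying unmatched. We set $\nu_z^0=0$. A matching assigns an option to each agent, and its weight depends only on this assignment. Almost surely distinct assignments have distinct weights, so the optimal assignment $\chi$ is unique.

Given a core vector $\gamma$, define the \emph{prices} faced by type $t$ as
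\[
\beta_0=0,\qquad \beta_a=\min_{y:\,\tau(y)=a}(\gamma_y-\nu_y^t)-u(t,a).
\]
The core inequalities involving an agent $z$ of type $t$ say exactly that $\gamma_z\ge\nu_z^a-\beta_a$ for all options $a$. Compatibility then gives
\begin{equation}\label{eq:choice}
\gamma_z=\max_a(\nu_z^a-\beta_a)=\nu_z^{\chi(z)}-\beta_{\chi(z)}.
\end{equation}

Let $N$ be the number of matches and $N(S)$ the number with both types in $S$. Then $\kappa(S)=n(S)-2N(S)$ counts the agents with type in $S$ who are not matched within $S$. Put
\[
\kappa=\min_{S\ne\emptyset}\kappa(S),\qquad \varphi=\min_{S\neq\emptyset}\frac{\kappa(S)}{n(S)}.
\]
Each match within $S$ uses one agent of each side, so $\kappa\ge m$.

\begin{definition}[Size of the core]
The \emph{width} $w_z$ is the largest core payoff of $z$ minus the smallest. The size of the core is $\core=\frac1N\sum_{\text{workers }i}w_i$, with $\core=0$ if $N=0$.
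\end{definition}

This is the measure used in~\cite{KSS}. Unmatched agents have width zero, and partners have equal widths.

\section{Results}\label{sec:results}

Throughout, $C_0$ denotes an absolute constant. A balanced market can have an arbitrarily large core~\cite[Remark 1]{KSS}, so our worst-case bounds concern $m\geq1$.

\begin{theorem}\label{thm:main}
In the bounded model, for all $K,Q\ge1$, all $u$, and all type sizes with $m\ge1$,
\[
\E[\core]\le\frac{C_0\ell^5}{f_0}\cdot\frac1{n_*^{1/\ell}\,m^{1-1/\ell}}.
\]
Suppose also that $f$ is bounded above. Then there is $c=c(\ell,F)>0$ such that, for all integers $1\le m\le n_*$, some market with $K$ and $Q$ types, imbalance $m$, smallest type size $n_*$, and all type sizes at most $(\ell+1)n_*$ satisfies
\[
\E[\core]\ge \frac{c}{n_*^{1/\ell}\,m^{1-1/\ell}}.
\]
\end{theorem}

Under the two assumptions of~\cite{KSS}, this gives $O(n^{-1/\ell})$ in place of their Theorem~1, matching their lower bound. It also contains their Theorem~2, without logarithms and without the restriction to one type on the long side.

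To treat unbounded productivities, define for $0<v<1$
\[
J(v)=\begin{cases}f_0&\text{in the bounded model,}\\ \min\{f(F^{-1}(v)),\,f(F^{-1}(1-v))\}&\text{in the log-concave model,}\end{cases}
\]
and put $\sigma(v)=v/J(v/2)$ for $0<v\le1$.

\begin{theorem}\label{thm:lc}
In the log-concave model with $\ell\ge2$ and $m\ge1$, for all $u$,
\[
\E\big[\core\,\ind\{N\ge m\}\big]\le C_0\ell^5\,\frac{\sigma\big((m/n_*)^{1/\ell}\big)}{m}.
\]
If $F$ is symmetric about some point, this is attained up to a factor depending only on $\ell$ and $F$, for all $K,Q$ and all $1\le m\le n_*$.
\end{theorem}

For the normal law the bound has order $1/(m\sqrt{\log(2n_*/m)})$. For the logistic and Laplace laws it has order $1/m$, so the core need not shrink as the market grows. In these examples $u$ grows with $n$.

The indicator in Theorem~\ref{thm:lc} excludes markets with very little trade, which can have a large core when productivities are unbounded. The next result accounts for both imbalance and thin trade, and it is two-sided in every market.

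\begin{theorem}\label{thm:cs}
In the Choo--Siow model, let $\Psi=1/(N\varphi)$ if $N\ge1$ and $\Psi=0$ otherwise. There are $c,C>0$, depending only on $K$ and $Q$, such that for all $u$ and all type sizes with $m\ge1$,
\[
c\,\E[\Psi]\le\E[\core]\le C\,\E[\Psi].
\]
\end{theorem}

The statistic $\Psi$ depends only on the type sizes and the numbers of matches between types. For example, take $K=Q=1$, with $n_*$ workers and $n_*+m$ employers. If all workers are matched, then $\Psi\ge2/m$.

Finally, we consider typical markets.

\begin{corollary}\label{cor}
Fix $K,Q,u$, the productivity distribution, and $\rho>0$. Suppose that some pair of types has positive match value with positive probability. Among markets with $n_*\ge\rho n$, we have $\E[\core]=\Theta(1/n)$ as $n\to\infty$ in each of these cases:
\begin{enumerate}
\item[(a)] $m\ge\rho n$, in the log-concave model or in the bounded model with $f$ bounded above;
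\item[(b)] $m\ge0$ is arbitrary, in the Choo--Siow model or in the log-concave model with support $\R$.
\end{enumerate}
\end{corollary}

The size conditions in (a) hold, for some $\rho$ and all large $n$, whenever the proportions $n_t/n$ converge to a point outside finitely many hyperplanes.

\section{Overview of the proof of the main result}\label{sec:overview}

\subsection{Overview of the upper bound proof}

The productivity distribution enters through an isoperimetric inequality.

\begin{definition}
Let $I:[0,1]\to[0,\infty)$ vanish only at $0$, with $I(p)/p$ nonincreasing and $I(p)/\sqrt p$ nondecreasing on $(0,1]$. A law $\mu$ on $\R^d$ \emph{has profile} $I$ if every Lipschitz function $g$ satisfies
\[
\int_\R I\big(\min\{\mu(g>s),\mu(g\le s)\}\big)\,ds\le\int\|\nabla g\|_1\,d\mu .
\]
\end{definition}

The uniform law on $[0,1]^\ell$, $\ell\ge2$, has a profile of order $p^{1-1/\ell}$ (Lemma~\ref{lem:product}). This is the source of the exponent in Theorem~\ref{thm:main}. We prove the following general bound, which allows an agent's productivities to be correlated.

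\begin{proposition}\label{prop:general}
If every $\mu_t$ has profile $I$, then for every real $r\in(0,n_*]$,
\[
\E\big[\core\,\ind\{\kappa\ge r,\ N\ge r\}\big]\le\frac{C_0\ell^3}{n_*\,I(r/n_*)}.
\]
\end{proposition}

Since $\kappa\ge m$, this gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:lc} when there are enough matches. In the bounded model, markets with few matches are handled by a separate argument based on the unmatched agents.

\subsection{Definitions and key lemmas}

Call an agent $z$ \emph{marginal} if, for some core vector, the maximum in~\eqref{eq:choice} is attained by two options. Let $q_z$ be the conditional probability that $z$ is marginal, given the productivities of all other agents. The next four lemmas are proved in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:flat}
For any agents $y,z$, possibly equal, $w_y$ is a Lipschitz function of $\nu_z$, and $\|\nabla_{\nu_z}w_y\|_1\le5\,\ind\{z\text{ is marginal}\}$ almost everywhere.
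\end{lemma}

\begin{lemma}\label{lem:few}
Almost surely each type has at most $2\ell^2$ marginal agents, and has none if $N=0$. For $z$ of type $t$, we have $\E[q_z^2]\le(6\ell^2/n_t)^2$.
\end{lemma}

\begin{lemma}\label{lem:pair}
In the setting of Proposition~\ref{prop:general}, put $\theta=60\ell^2/(n_*I(r/n_*))$. Any two agents $z,z'$ of type $t$ satisfy
\[
\E\big[(|w_z-w_{z'}|-4\theta)_+\big]\le 6r\theta/n_t.
\]
\end{lemma}

Fix in advance one agent $z_t$ of each type, and write $c_t=w_{z_t}$. For $s>0$ let $S(s)=\{t:c_t>s\}$. Call $z$ \emph{discordant at $s$} if exactly one of $w_z$ and $c_{\tau(z)}$ exceeds $s$.

\begin{lemma}\label{lem:discord}
At least $\kappa(S(s))$ agents are discordant at $s$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $T=K+Q$ and $R=\sum_z(|w_z-c_{\tau(z)}|-4\theta)_+$. Lemma~\ref{lem:pair} gives $\E[R]\le6Tr\theta$.

Consider the levels $s\in(0,\max_tc_t)$ at distance more than $4\theta$ from every $c_t$. They form a set of measure at least $\max_tc_t-8T\theta$. At each of them $S(s)$ is nonempty, so at least $\kappa$ agents are discordant. A given agent $z$ is discordant on a set of such levels of measure at most $(|w_z-c_{\tau(z)}|-4\theta)_+$. Integrating over these levels gives
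\[
\kappa\,(\max_tc_t-8T\theta)\le R.
\]
Also $\core\le\max_tc_t+4\theta+R/N$ when $N\geq1$. Hence on the event $\{\kappa\ge r,N\ge r\}$ we have $\core\le(8T+4)\theta+2R/r$. The expectation of the right side is at most $22T\theta\le44\ell\theta$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lb}

By symmetry assume $K=\ell$. Give each worker type $n_*$ agents. Give employer type $1$ exactly $n_1=Kn_*+m$ agents, and every other employer type $(K+1)n_*$ agents. This market has imbalance $m$.

Choose $L>0$ so that the event $\cG$, that all productivities lie in $[-L,L]$, has probability at least $11/12$. In the bounded model $L$ can be chosen independently of $n_*$. Set $u(k,1)=3L$ for all worker types $k$, and $u(k,q)=-3L$ for $q\ne1$. On $\cG$, every worker is matched to an employer of type $1$, and exactly $m$ such employers are unmatched.

\begin{proposition}\label{prop:lower}
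Let $F$ be as in the second part of Theorem~\ref{thm:main}, or symmetric and log-concave. Put $v=(m/n_*)^{1/K}$. With probability at least $1/4$, this market has $N=Kn_*$ and $\core\ge c\,\sigma(v)/m$, where $c=c(K,F)>0$.
\end{proposition}

This gives the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:lc}. For uniform productivities the reason is as follows. The unmatched employers are uniformly distributed in a box at the origin, of volume about $m/n_*$. The worker types have equal sizes, so the box is close to a cube of side $v$. Starting from the highest wages, all wages can fall together until one of these $m$ employers wants to hire. That takes a fall of order $v/m$. The full proof is in Appendix~\ref{app:lower}.

\section{Discussion}\label{sec:disc}

With bounded productivities, the worst-case size of the core is determined up to constants by the smallest type and the least imbalance. The number of types affects the rate only when some submarket is nearly balanced. With unbounded productivities, near balance can keep the core large at any market size.

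Some questions remain. We have not shown that Theorem~\ref{thm:lc} is tight for asymmetric laws. We have no market-by-market formula like Theorem~\ref{thm:cs} for the bounded model. The factor $\ell^5$ has not been optimized, and we have not considered the many-to-one markets mentioned in~\cite{KSS}.

\appendix
\numberwithin{lemma}{section}

\section{Results on isoperimetric profiles}

In the bounded and log-concave models, $J$ is positive and concave on $(0,1)$ and symmetric about $1/2$. With the convention $J(0)=J(1)=0$, every Lipschitz $g:\R\to\R$ satisfies
\begin{equation}\label{eq:oned}
\int_\R J\big(F(g>s)\big)\,ds\le\int|g'|\,dF .
\end{equation}
In the bounded model this holds because the left side is $f_0$ times the oscillation of $g$ on the support. For log-concave laws, $f\circ F^{-1}$ is concave and half-lines have the least boundary measure among sets of a given measure~\cite{Bob}. The coarea inequality~\cite{BH} then gives~\eqref{eq:oned}.

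It follows that $J$ is nondecreasing on $(0,1/2]$ and $J(v)/v$ is nonincreasing. Hence $\sigma(v)$ is nondecreasing and $\sigma(v)/v$ is nonincreasing. The next lemma is a product inequality of a familiar kind; compare~\cite{CGL}.

\begin{lemma}\label{lem:product}
Let $d\ge2$. A product of at most $d$ copies of $F$ has profile
\[
I(p)=\frac{p}{18d^2\,\sigma(p^{1/d})}.
\]
The Choo--Siow laws have profile $I(p)=cp$ for some $c=c(\ell)>0$.
\end{lemma}

\begin{proof}
The monotonicity conditions on $I$ follow from those on $\sigma$ and from $d\ge2$. By adding dummy coordinates we may take $\mu=F^{\otimes d}$.

Let $A$ be a set of measure $p\in(0,1/2]$. Let $A_a(x)$ be the $F$-measure of its section through $x$ in coordinate direction $a$. Put $v=p^{1/d}$, $\lambda=(3p/2)^{1/d}$ and $D_a=\{x:A_a(x)>\lambda\}$. The set $D_a$ does not depend on coordinate $a$, and $\mu(D_a)\le p/\lambda$. The Loomis--Whitney inequality~\cite{LW} gives
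\[
\mu\Big(\bigcap_aD_a\Big)^{d-1}\le\prod_a\mu(D_a)\le\tfrac23\,p^{d-1}.
\]
Since $(2/3)^{1/(d-1)}\le1-1/(3d)$, we get $\sum_a\mu(A\setminus D_a)\ge p/(3d)$. Therefore
\[
\sum_a\int J(A_a)\,d\mu\ge\frac{J(\lambda)}\lambda\sum_a\mu(A\setminus D_a)\ge\frac p{3d}\,\frac{J(\lambda)}{\lambda}.
\]
Now $v\le\lambda\le3v/2$ and $1-\lambda\ge1/(4d)$. Concavity gives $J(\lambda)\ge(1-\lambda)J(v/2)$, so $J(\lambda)/\lambda\ge1/(6d\,\sigma(v))$. Thus $\sum_a\int J(A_a)\,d\mu\ge I(p)$.

By the symmetry of $J$, this sum is unchanged when $A$ is replaced by its complement. Apply the bound to the smaller of $\{g>s\}$ and $\{g\le s\}$, integrate over $s$, and use~\eqref{eq:oned} on each coordinate line. This proves the first claim.

For the second, regard $g(\nu)$ as a function of at most $\ell+1$ independent Gumbel variables. This at most doubles $\|\nabla g\|_1$. The Gumbel law is log-concave, so the first claim applies, and $\sigma\le\sigma(1)$.
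\end{proof}

\begin{lemma}\label{lem:tail}
Let $\mu$ have profile $I$ and let $g$ be Lipschitz. Put $\bar g=\int g\,d\mu$ and $\Lambda=\int\|\nabla g\|_1d\mu$. Then $\int|g-\bar g|\,d\mu\le2\Lambda/I(1)$. Moreover, for $p_0\in(0,1]$, $\theta>0$ and $x=\Lambda/(\theta I(p_0))$,
\[
\int(|g-\bar g|-2\theta)_+\,d\mu\le p_0\theta\,(x+2x^2).
\]
\end{lemma}

\begin{proof}
Let $g_0$ be a median of $g$. For $s>0$ put $p_+(s)=\mu(g>g_0+s)$ and $p_-(s)=\mu(g\le g_0-s)$. Both functions are nonincreasing and at most $1/2$, and
\[
\int_0^\infty[I(p_+(s))+I(p_-(s))]\,ds\le\Lambda.
\]
Since $p\le I(p)/I(1)$, we get $|\bar g-g_0|\le\int|g-g_0|\,d\mu\le\Lambda/I(1)$. This proves the first claim.

The two monotonicity conditions give $p\le p_0\max(y,y^2)$, where $y=I(p)/I(p_0)$. For $s\ge\theta$ we have $I(p_\pm(s))\le\Lambda/\theta=xI(p_0)$. Hence $p_\pm(s)\le p_0(1+x)I(p_\pm(s))/I(p_0)$ for such $s$, and integration gives
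\[
\int(|g-g_0|-\theta)_+\,d\mu\le p_0\theta\,x(1+x).
\]
Finally, $I(1)\ge I(p_0)/\sqrt{p_0}$ gives $|\bar g-g_0|\le\theta x\sqrt{p_0}$. So $(|\bar g-g_0|-\theta)_+\le|\bar g-g_0|^2/\theta\le p_0\theta x^2$. Add the two bounds.
\end{proof}

\section{Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:lc}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Apply~\eqref{eq:choice} at the core vector that is best for the side opposite to $y$. Proposition~\ref{prop:classical} gives
\[
w_y=W-W_{-y}-\max\Big\{0,\ \max_x\big[\Phi(x,y)-W+W_{-x}\big]\Big\},
\]
where $x$ ranges over that side. Adding $h$ to $\nu_z$ changes the weight of any matching by at most $\|h\|_\infty$. So $w_y$ is $5$-Lipschitz for this norm, and $\|\nabla_{\nu_z}w_y\|_1\le5$ wherever the gradient exists.

Suppose $z$ is not marginal. By compactness of the core there is $\delta>0$ such that, at every core vector, $\chi(z)$ beats all other options in~\eqref{eq:choice} by at least $\delta$. Add $h$ to $\nu_z$, where $\|h\|_\infty<\delta/2$ and $h^0=0$. Take any old core vector and add $h^{\chi(z)}$ to $\gamma_z$. The result is compatible with the same matching and satisfies all core inequalities of the new market. The new core thus contains a translate of the old one, and no width decreases. So $\nu_z$ is a local minimum of $w_y$, and the gradient is zero there if it exists.
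\end{proof}

\begin{lemma}\label{lem:path}
Almost surely, deleting one agent changes the optimal assignment of at most $KQ$ other agents. Among the other agents of a given type, at most one leaves any given option.
\end{lemma}

\begin{proof}
Take one node for each pair (worker type, employer type), and one node $0$. Place each agent at the node given by its type and assigned option. An assignment comes from a matching exactly when each pair node holds equally many workers and employers.

Let $\chi$ and $\chi'$ be the optimal assignments before and after the deletion. For each remaining worker who moves, draw an arc from the old node to the new one. For each remaining employer who moves, draw an arc from the new node to the old one.

The moves on a directed cycle preserve the number of workers minus employers at every node. We could carry them out in $\chi$, or undo them in $\chi'$, and the two changes in weight would be opposite. Both changes must be negative by uniqueness, so there is no directed cycle.

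If the deleted agent was unmatched, in-degree equals out-degree at every node. Otherwise they are equal except at that agent's node and at $0$, where they differ by one. An acyclic graph with these degrees is empty or a simple path. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Fix a type $t$. It has at most $\ell(\ell+1)\le2\ell^2$ ordered pairs $(a,a')$ of distinct options. For each pair, rank the type-$t$ agents assigned to $a$ in decreasing order of $\nu^{a'}-\nu^a$. Almost surely there are no ties. If $z$ is indifferent between $a=\chi(z)$ and $a'$ at some core vector, then~\eqref{eq:choice} shows that $z$ ranks first. This bounds the number of marginal agents. If $N=0$ the core is $\{0\}$, and a marginal agent would have a match of value exactly zero. This has probability zero.

For the second moment, add an independent agent $\tilde z$ of type $t$, and let $\chi^+$ be the optimal assignment of the enlarged market. Then $\E[q_z^2]$ is the probability that $z$ is marginal when $\tilde z$ is deleted and $\tilde z$ is marginal when $z$ is deleted. Let $H$ be the set of type-$t$ agents who are among the first three in one of the above rankings for $\chi^+$. Then $|H|\le6\ell^2$.

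Suppose $z$ is marginal when $\tilde z$ is deleted. At some core vector of that market, $z$ weakly prefers an option $a'\ne a$ to $a=\chi^+(z)$. Every agent other than $\tilde z$ ranked above $z$ for $(a,a')$ strictly prefers $a'$ to $a$ at those prices. Such an agent leaves $a$ when $\tilde z$ is deleted, and by Lemma~\ref{lem:path} there is at most one. So at most two agents rank above $z$, and $z\in H$.

The same argument applies to $\tilde z$. By exchangeability of the $n_t+1$ agents,
\[
\E[q_z^2]\le\Pr(z,\tilde z\in H)\le\frac{(6\ell^2)^2}{n_t(n_t+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $G=w_z-w_{z'}$, and write $\E_z$ for integration over $\nu_z$ alone. Exchanging $\nu_z$ and $\nu_{z'}$ changes the sign of $G$, so $\E_{z'}\E_zG=0$. Thus
\begin{equation}\label{eq:split}
G=(G-\E_zG)+(\E_zG-\E_{z'}\E_zG).
\end{equation}
The first term is a centered Lipschitz function of $\nu_z$, and the second is a centered Lipschitz function of $\nu_{z'}$. By Lemma~\ref{lem:flat}, their gradient integrals satisfy
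\begin{equation}\label{eq:grad}
\Lambda_1\le10\,q_z,\qquad\Lambda_2\le10\,\E_zq_{z'}.
\end{equation}
Lemma~\ref{lem:few} and Jensen's inequality give $\E[\Lambda_1^2],\E[\Lambda_2^2]\le(60\ell^2/n_t)^2$.

Take $p_0=r/n_t$. Since $I(p)/p$ is nonincreasing, $n_tI(p_0)\ge n_*I(r/n_*)$, so $\theta I(p_0)\ge60\ell^2/n_t$. Apply Lemma~\ref{lem:tail} conditionally to each term of~\eqref{eq:split}. In both cases $\E[x^2]\le1$, so each term contributes at most $3p_0\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discord}]
Consider an agent with type in $S(s)$ who is not matched within $S(s)$. If unmatched, the agent has width zero and is discordant. Otherwise the partner has the same width and a type outside $S(s)$, so exactly one of the two is discordant. The discordant agents obtained in this way are distinct.
\end{proof}

We need one more lemma, which is also used for the lower bound. Fix a type $t$ and let $U$ be its set of unmatched agents. Let $b$ be the prices it faces at the core vector that is best for the other side, and put $O_b=\prod_{a\ne0}(-\infty,b_a]$.

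\begin{lemma}\label{lem:unmatched}
Condition on $U$ and on the productivities of all agents outside $U$. Then $b$ and $\chi$ are determined, and the vectors $(\nu_z)_{z\in U}$ are i.i.d.\ with law $\mu_t(\,\cdot\mid O_b)$. Moreover, for every $x>0$,
\[
\E\big[\,|U|\,\ind\{\mu_t(O_b)\le x\}\big]\le n_tx.
\]
\end{lemma}

\begin{proof}
For a fixed set $V$ of type-$t$ agents, let $b^V$ be the corresponding prices in the market with $V$ deleted. We claim that, almost surely, $V\subseteq U$ if and only if $\nu_z\in O_{b^V}$ for all $z\in V$, and that then $b=b^V$.

If $V\subseteq U$, every core vector restricts to a core vector of the smaller market. Hence $b\le b^V$, and~\eqref{eq:choice} gives $\nu_z\in O_b\subseteq O_{b^V}$ for $z\in V$. Conversely, suppose $\nu_z\in O_{b^V}$ for all $z\in V$. Extend the core vector defining $b^V$ by zeros on $V$. This gives a core vector of the full market, compatible with a matching that leaves $V$ unmatched. So $V\subseteq U$ and $b\ge b^V$, which proves the claim.

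Thus $U=V$ exactly when the smaller market matches all its type-$t$ agents and $\nu_z\in O_{b^V}$ for all $z\in V$. The smaller market is independent of $(\nu_z)_{z\in V}$, so the first assertion follows. Taking $V=\{z\}$ gives
\[
\Pr\big(z\in U,\ \mu_t(O_b)\le x\big)=\E\big[\mu_t(O_{b^V})\,\ind\{\mu_t(O_{b^V})\le x\}\big]\le x.
\]
Sum over $z$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $\ell\ge2$. Proposition~\ref{prop:general}, Lemma~\ref{lem:product} and $\kappa\ge m$ give, for $0<r\le m$,
\[
\E\big[\core\,\ind\{N\ge r\}\big]\le 18C_0\ell^5\,\sigma\big((r/n_*)^{1/\ell}\big)/r.
\]
Taking $r=m$ proves the upper bound in Theorem~\ref{thm:lc}, after enlarging $C_0$. In the bounded model $\sigma(v)=v/f_0$, and taking $r=m/2$ gives the bound of Theorem~\ref{thm:main} on the event $N\ge m/2$.

Now suppose $N<m/2$ in the bounded model. Each worker type $t$ then has $|U|\ge n_*/2$. If a worker $i$ of type $t$ is matched to type $a$, then~\eqref{eq:choice} shows that every core vector satisfies
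\[
\max_{z\in U}\nu_z^a\le\beta_a\le b_a\le\nu_i^a.
\]
These numbers lie in the support of $F$, and $\gamma_i=\nu_i^a-\beta_a$. So every such worker has
\[
w_i\le \big[F(b_a)-F(\max_{z\in U}\nu_z^a)\big]/f_0.
\]
By Lemma~\ref{lem:unmatched}, the conditional expectation of the right side is $F(b_a)/(f_0(|U|+1))$. The conditioning determines $N$ and which pairs of types have matches. Summing over pairs of types gives
\[
\E\big[\core\,\ind\{N<m/2\}\big]\le\frac{2KQ}{f_0n_*},
\]
which suffices because $m\le n_*$.

It remains to treat $K=Q=1$ in the bounded model. Let $t$ be the larger type. Its matched agents are its $N$ most productive ones. By~\eqref{eq:choice}, $\core$ is at most the gap $\Delta$ between its least productive matched agent and its most productive unmatched agent, where $\Delta=0$ if $N=0$. An independent new agent of type $t$ falls in this gap with probability at least $f_0\E[\Delta]$. Adding that agent raises $N$ by $0$ or $1$. So a new agent in the gap is the last matched or the first unmatched agent of type $t$ in the enlarged market. By exchangeability, $f_0\E[\Delta]\le2/(n_t+1)$.
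\end{proof}

\section{Lower bounds: Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Constants in this appendix depend only on $K$ and $F$. In both cases of the proposition $f$ is bounded, and almost everywhere on the support
\begin{equation}\label{eq:dens}
J(F(y))\le f(y)\le C_F\,J\big(\min\{F(y),1/2\}\big).
\end{equation}
Define $U$ and $b=(b_1,\dots,b_K)$ as in Lemma~\ref{lem:unmatched}, for employer type $1$. On $\cG$ we have $|U|=m$.

\medskip\noindent\emph{Step 1: the box is not too small.}
Apply Lemma~\ref{lem:unmatched} with $x=m/(8n_1)$, and use $n_1\le(K+1)n_*$. On $\cG$, outside an event of probability at most $1/8$,
\begin{equation}\label{eq:vol}
\prod_kF(b_k)\ge\frac{v^K}{8(K+1)}.
\end{equation}

\medskip\noindent\emph{Step 2: its sides are comparable.}
We show that on $\cG$, outside an event of probability at most $1/8$,
\begin{equation}\label{eq:sides}
\max_kF(b_k)-\min_kF(b_k)\le C_1v.
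\end{equation}
The counting argument is adapted from~\cite[Appendix C]{KSS}. There is nothing to prove if $K=1$, so let $K\ge2$. Put $\delta=C_2v$, for a large constant $C_2$ chosen below. If $\delta>1/(4\|f\|_\infty)$, then $v$ is bounded below, and~\eqref{eq:sides} holds for a large enough $C_1$. So assume $\delta\le1/(4\|f\|_\infty)$.

For $k\ne k'$, let $Z_{kk'}$ count the type-$1$ employers with $\nu^k>\nu^{k'}-\delta$ and $\nu^k>\nu^a$ for all worker types $a\ne k,k'$. It is binomial with $n_1$ trials and success probability
\[
\int F(y)^{K-2}F(y+\delta)\,dF(y)\ge\frac1K+c_2\delta,\qquad c_2=4^{-(K-1)}J(1/4).
\]
Here we used~\eqref{eq:dens} to get $F(y+\delta)-F(y)\ge J(1/4)\delta$ when $F(y)\in[1/4,1/2]$. Thus $Z_{kk'}$ has mean at least $n_*+c_2C_2vn_*$ and variance at most $(K+1)n_*$. Since $K\ge2$, we have $vn_*\ge\max(m,\sqrt{n_*})$. By Chebyshev's inequality we can choose $C_2$ so that, with probability at least $7/8$, every $Z_{kk'}$ exceeds $n_*+m$.

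Let $b_k$ be the smallest price and $b_{k'}$ the largest, and suppose $b_{k'}-b_k\ge\delta$. Each employer counted by $Z_{kk'}$ then strictly prefers $k$ to every other worker type, so is matched to type $k$ or unmatched. On $\cG$ there are only $n_*+m$ such employers. Hence $b_{k'}-b_k<\delta$ on the event just described, and~\eqref{eq:sides} follows because $f$ is bounded.

\medskip\noindent\emph{Step 3: the unmatched employers leave a gap.}
When~\eqref{eq:vol} and~\eqref{eq:sides} hold, the number $x=\min_kF(b_k)/v$ satisfies $x(x+C_1)^{K-1}\ge1/(8(K+1))$. So for some constant $c_1\in(0,1/2]$, the event
\[
\mathcal H=\{|U|=m,\ \min_kF(b_k)\ge c_1v\}
\]
has probability at least $11/12-1/4=2/3$. This event is determined by the conditioning in Lemma~\ref{lem:unmatched}. On $\mathcal H$, for almost every $y\le b_k$, \eqref{eq:dens} and the monotonicity properties of $J$ give
\[
\frac{f(y)}{F(b_k)}\le C_F\frac{J(\min\{F(b_k),1/2\})}{F(b_k)}\le C_F\frac{J(c_1v)}{c_1v}\le\frac{C_F}{c_1\sigma(v)}.
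\]
Put $s=c_1\sigma(v)/(2C_FKm)$. By Lemma~\ref{lem:unmatched} and a union bound over $Km$ coordinates, with conditional probability at least $1/2$,
\begin{equation}\label{eq:gap}
\nu_j^k\le b_k-s\qquad\text{for all }j\in U\text{ and all }k.
\end{equation}
So $\cG$ and~\eqref{eq:gap} hold together with probability at least $1/3-1/12=1/4$.

On this event, start from the core vector that is best for the workers. Subtract $s$ from every worker's payoff and add $s$ to every matched employer's payoff. The inequalities between workers and matched employers are unchanged. Those with $j\in U$ still hold by~\eqref{eq:gap}. Since $U$ is nonempty and these matches have positive value, all workers still have positive payoffs. Matches with other employer types have negative value, so the inequalities for those hold too. The new vector is therefore in the core, and every worker has width at least $s$. \qed

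\section{Proof of Theorem~\ref{thm:cs}}

Constants in this appendix depend only on $K$ and $Q$. Put $B=2KQ+1$. Applying Lemma~\ref{lem:path} twice shows that resampling one agent's productivities almost surely changes at most $B$ assignments. So $N$ and each $\kappa(S)$ change by at most $B$. Since $\kappa(S)\ge m\ge1$ for nonempty $S$, each of
\[
N+1,\qquad\kappa(S),\qquad\Psi'=\frac1{(N+1)\varphi}
\]
changes by at most a constant factor. When $N\ge1$ we have $\Psi'\le\Psi\le2\Psi'$.

\begin{proof}[Proof of the upper bound]
Let $X(s)$ be the number of agents discordant at $s$. Lemma~\ref{lem:discord} and $\varphi\le1$ give
\[
\#\{z:w_z>s\}\le n(S(s))+X(s)\le 2X(s)/\varphi.
\]
Integrating over $s>0$ gives $N\core\le\varphi^{-1}\sum_z|w_z-c_{\tau(z)}|$. Hence $\core\le2\Psi'\sum_z|w_z-c_{\tau(z)}|$.

Fix distinct agents $z,z'$ of type $t$, and condition on all other agents. By~\eqref{eq:split}, \eqref{eq:grad}, Lemma~\ref{lem:product} and the first part of Lemma~\ref{lem:tail},
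\[
\E_z\E_{z'}|w_z-w_{z'}|\le C\,\E_z\E_{z'}\big[\ind\{z\text{ marginal}\}+\ind\{z'\text{ marginal}\}\big].
\]
Under this conditioning $\Psi'$ varies by at most a constant factor. We may therefore insert it on both sides, at the cost of a larger constant. Exchangeability and Lemma~\ref{lem:few} then give
\[
\E\big[\Psi'|w_z-w_{z'}|\big]\le\frac{C}{n_t}\,\E\big[\Psi'\cdot\#\{\text{marginal agents of type }t\}\big]\le\frac{C'}{n_t}\,\E[\Psi].
\]
Take $z'=z_t$ and sum over $z$ and $t$.
\end{proof}

For the lower bound, let $S$ contain types of both sides, and let $z$ have type in $S$. Define $Y_z(S)$ as the best weight of a matching in which $z$ is matched within $S$, minus the best weight of one in which $z$ is not. Then
\begin{equation}\label{eq:Y}
Y_z(S)=\max_{a\in S}(\nu_z^a+V_a)-\max_{a\notin S}(\nu_z^a+V_a),
\end{equation}
where $a$ ranges over the options of $z$, and the numbers $V_a$ do not depend on $\nu_z$. Put $\Gamma_S=\min_{z:\tau(z)\in S}|Y_z(S)|$. The next lemma holds in every model.

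\begin{lemma}\label{lem:gap}
Almost surely, every agent matched within $S$ has width at least $\Gamma_S$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of agents matched within $S$, and let $i,j\in Z$ be partners. By Proposition~\ref{prop:classical},
\[
w_i=w_j=2W-W_{-i}-W_{-j}-\Phi(i,j).
\]
Take optimal matchings $M_{-i}$ and $M_{-j}$ of the markets without $i$ and without $j$, together with the edge $ij$. They form a bipartite multigraph of maximum degree at most two. It splits into two matchings of total weight $2W-w_i$.

Suppose both of these match exactly the set $Z$ within $S$. Then each agent of $Z$ meets two edges within $S$, and other agents meet none. It follows that the edges of $M_{-i}$ within $S$ cover exactly $Z\setminus\{i\}$. This is impossible, since that set has unequal numbers of workers and employers. So one of the two matchings matches a different set within $S$, and has weight at most $W-\Gamma_S$. The other has weight at most $W$.
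\end{proof}

\begin{proof}[Proof of the lower bound]
Condition on all agents but $z$. In~\eqref{eq:Y} the term $\xi_z^0$ common to all the $\nu_z^a$ cancels. So $Y_z=Y_z(S)$ is a difference of two independent Gumbel variables of unit scale, and is therefore logistic. Let $\pi$ be its conditional probability of being positive. Its density at zero is $\pi(1-\pi)$, and the logarithm of its density is $1$-Lipschitz. So for $0<s\le1$ the conditional probability of $|Y_z|\le s$ is at most $6s\pi(1-\pi)$.

We use a weighted form of this bound. Let $\zeta,\zeta'\ge0$ and $k\ge1$ be bounded random variables. Let $\bar\zeta$ be the essential supremum of $\zeta$ over $\nu_z$, and $\underline k$ the essential infimum of $k$ over $\nu_z$. Suppose $\bar\zeta\le C\zeta'$ and $k\le C\underline k$. Then for $0<\varepsilon\le1$ and either choice of sign,
\begin{equation}\label{eq:weighted}
\E\big[\zeta\,\ind\{|Y_z|\le\varepsilon/k\}\big]\le6\varepsilon\,\E\big[\bar\zeta\,\underline k^{-1}\pi(1-\pi)\big]\le6C^2\varepsilon\,\E\big[\zeta'k^{-1}\ind\{\pm Y_z>0\}\big].
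\end{equation}

First take $S=\cT$, $\zeta=\zeta'=1/(N+1)$, $k=N+1$ and the plus sign. Exactly $2N$ agents have $Y_z>0$, and $N/(N+1)^2\le\Psi$. Summing over $z$ gives
\begin{equation}\label{eq:first}
\E\Big[\frac{\ind\{\Gamma_\cT\le\varepsilon/(N+1)\}}{N+1}\Big]\le C\varepsilon\,\E[\Psi].
\end{equation}
Next take any $S$ containing types of both sides, with $\zeta=\Psi\,\ind\{N>B\}$, $\zeta'=\Psi$, $k=\kappa(S)$ and the minus sign. The condition $N>B$ ensures that $N\ge1$ after resampling, so the hypotheses of~\eqref{eq:weighted} hold. Exactly $\kappa(S)$ agents with type in $S$ have $Y_z<0$. Summing over $z$ gives
\begin{equation}\label{eq:second}
\E\big[\Psi\,\ind\{N>B,\ \Gamma_S\le\varepsilon/\kappa(S)\}\big]\le C\varepsilon\,\E[\Psi].
\end{equation}

Now suppose $\core<\varepsilon\Psi$, so that $N\ge1$. There are two cases.
\begin{itemize}
\item If $\varphi\ge1/(2B+3)$, then $\Psi\le C/(N+1)$. Lemma~\ref{lem:gap} gives $\Gamma_\cT\le\core<C\varepsilon/(N+1)$.
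\item Otherwise, let $S$ attain the minimum defining $\varphi$. Then $N\ge N(S)>B$ and $N(S)\ge n(S)/3$. Lemma~\ref{lem:gap} gives $\core\ge N(S)\Gamma_S/N\ge\Psi\kappa(S)\Gamma_S/3$, so $\Gamma_S<3\varepsilon/\kappa(S)$.
\end{itemize}
Use~\eqref{eq:first} in the first case, and~\eqref{eq:second} summed over $S$ in the second. For small $\varepsilon$ we obtain $\E[\Psi\,\ind\{\core<\varepsilon\Psi\}]\le C'\varepsilon\,\E[\Psi]$. Choosing the constant $\varepsilon$ so that also $C'\varepsilon\le1/2$ gives $\E[\core]\ge\varepsilon\,\E[\Psi]/2$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}

We first show that $N,\kappa\ge cn$ for some $c>0$, outside an event of exponentially small probability.

By hypothesis there are types $k,q$ and thresholds $x,y$ with $u(k,q)+x+y>0$, such that a productivity exceeds each threshold with positive probability. A type-$k$ worker with $\nu^q>x$ and a type-$q$ employer with $\nu^k>y$ cannot both be unmatched. So $N$ is at least the smaller of two binomial variables with means of order $n$, and a Chernoff bound applies.

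In case (a), $\kappa\ge m\ge\rho n$. In case (b), the coordinates of each $\nu_z$ are exchangeable and their joint law has full support. Put $\bar u=\max|u|$. Choose $L$ so that a coordinate is at least $L-\bar u$ with probability below $\rho/(8\ell)$, and is at most $-L$ with probability below $1/4$. Outside an event of exponentially small probability, for all types $t,a$ on opposite sides:
\begin{enumerate}
\item[(i)] at least $\rho n/(2\ell)$ agents of type $t$ have $\nu^a>-L$ as their strictly largest coordinate;
\item[(ii)] at most $\rho n/(4\ell)$ agents of type $a$ have $\nu^t\ge L-\bar u$;
\item[(iii)] at least $cn$ agents of type $t$ have all coordinates below $-L$.
\end{enumerate}
Fix a core vector, and let $a\ne0$ have the lowest price for type $t$. If $\beta_a\le-L$, all agents in (i) are matched to type $a$. Each of their partners $y$ has $\nu_y^t=\gamma_y-\beta_a-u(t,a)\ge L-\bar u$, contradicting (ii). So all these prices exceed $-L$, and the agents in (iii) are unmatched. Hence $\kappa\ge cn$.

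By Lemma~\ref{lem:product} the laws $\mu_t$ have a common profile $I$, and $n_*I(r/n_*)\ge rI(1)$. Proposition~\ref{prop:general} with $r=cn$, where we may assume $c\le\rho$, bounds the contribution of $\{N,\kappa\ge cn\}$ by $O(1/n)$. Also $\core\le\max_{i,j}|\Phi(i,j)|$, which has second moment $O(n^2)$. By the Cauchy--Schwarz inequality, the remaining event contributes $o(1/n)$.

For the lower bound, each coordinate of $\nu_z$ has a density bounded by some $f_1$. By~\eqref{eq:Y} with $S=\cT$, the event $|Y_z(\cT)|\le s$ requires $|\nu_z^a+V_a-V_0|\le s$ for some $a\ne0$. Hence $\Pr(\Gamma_\cT\le s)\le2n\ell f_1s$. Lemma~\ref{lem:gap} gives $\core\ge\Gamma_\cT$ whenever $N\ge1$, and $\Pr(N\ge1)\to1$. Taking $s=1/(4n\ell f_1)$ gives $\E[\core]=\Omega(1/n)$. \qed

\end{document}
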